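\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Du}{\mathrm{D}^{\uparrow}}
\newcommand{\Rv}{\mathrm{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Visible Affine P\'olya--Szeg\"o Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymmetric affine P\'olya--Szeg\"o principle of Haberl, Schuster, and Xiao is shown to remain true, with the same constant, when each line contributes only the derivative of the running maximum of the function along it. The stronger inequality holds for all $p\geq1$ and has no new extremals for $p>1$. It extends to all convex integrands, and finitely many directions suffice. For general rearrangement invariant norms the sharp inequality is shown to be false, but to hold up to the factor $(n+1)^{1/n}$.
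\end{abstract}
\maketitle

\section{Introduction}

Symmetric rearrangement does not increase the $L^p$ norm of the gradient. This is the P\'olya--Szeg\"o principle \cite{PS}, the standard tool for reducing sharp Sobolev inequalities and related variational problems to questions about radial functions (see, e.g., \cite{BZ,Ta76}).

Its affine theory begins with Zhang \cite{Zh}. Lutwak, Yang, and Zhang \cite{LYZ02} and Cianchi, Lutwak, Yang, and Zhang \cite{CLYZ} replaced the norm of the gradient by a smaller, affine invariant mean of the norms of the directional derivatives. Haberl, Schuster, and Xiao \cite{HSX} showed that the positive parts of these derivatives suffice. Later Nguyen \cite{Ng} studied the equality cases, Lin and Xi \cite{LX} passed to Orlicz norms, and Langharst, Roysdon, and Zhao \cite{LRZ} obtained an $m$th-order version. In all of these results, every ascent of the function along a line contributes to the energy.

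In this article we show that an ascent needs to be counted only where it reaches a height not attained earlier on the line. In other words, if the graph of a nonnegative function is lit by horizontal rays, then the part in shadow may be discarded.

Let $n\geq2$. We write $V$ for Lebesgue measure, $B_n$ for the unit ball and $\kappa_n=\pi^{n/2}/\Gamma(1+\frac n2)$ for its volume. The distribution function of $f$ is $\mu_f(t)=V(\{|f|>t\})$. The decreasing and the symmetric rearrangement of $f$ are
\[f^*(s)=\inf\{t>0:\mu_f(t)\leq s\},\qquad f^\star(x)=f^*(\kappa_n|x|^n).\]
For $y\in\R^n$, put $\D_yf=y\cdot\nabla f$ and $\D_y^+f=\max\{\D_yf,0\}$. The asymmetric $L^p$ affine energy of $f\in W^{1,p}(\R^n)$, $1\leq p<\infty$, is
\begin{equation}\label{energy}
\E_p^+(f)=d_{n,p}\left(\int_{S^{n-1}}\|\D_u^+f\|_p^{-n}\,du\right)^{-1/n},
\end{equation}
where $d_{n,p}$ is fixed by the requirement $\E_p^+(f^\star)=\|\nabla f^\star\|_p$. One has $\E_p^+(f)\leq\|\nabla f\|_p$, and the main theorem of \cite{HSX} is
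\begin{equation}\label{hsx}
\E_p^+(f^\star)\leq\E_p^+(f).
\end{equation}

Call a point $x$ {\it visible in the direction $y$} if
\begin{align*}
&f(x)>0\quad\text{and}\quad f(x-sy)\leq f(x)\ \text{ for almost every }s>0,\quad\text{or}\\
&f(x)<0\quad\text{and}\quad f(x+sy)\geq f(x)\ \text{ for almost every }s>0.
\end{align*}
The {\it visible derivative} $\Du_yf$ equals $\D_y^+f$ at such points and is zero elsewhere. For continuous $f\geq0$, it is the derivative in the direction $y$ of the running maximum $\sup_{s\geq0}f(x-sy)$. Define the {\it visible $L^p$ affine energy} by
\[\E_p^\uparrow(f)=d_{n,p}\left(\int_{S^{n-1}}\|\Du_uf\|_p^{-n}\,du\right)^{-1/n}.\]
It is invariant under volume preserving affine maps, and
\begin{equation}\label{compare}
\E_p^\uparrow(f)\leq\E_p^+(f),\qquad \E_p^\uparrow(f^\star)=\E_p^+(f^\star)=\|\nabla f^\star\|_p.
\end{equation}

Our main result is the following strengthening of (\ref{hsx}).

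\begin{theorem}\label{main}
If $1\leq p<\infty$ and $f\in W^{1,p}(\R^n)$, then
\begin{equation}\label{vis}
\E_p^\uparrow(f^\star)\leq\E_p^\uparrow(f).
\end{equation}
For $p>1$, equality holds in (\ref{vis}) if and only if it holds in (\ref{hsx}).
\end{theorem}

In particular, let $p>1$ and $f\geq0$, and suppose that $\nabla f^\star\neq0$ almost everywhere on $\{0<f^\star<\|f\|_\infty\}$. Then, by \cite[Theorem 1.1]{Ng}, equality holds in (\ref{vis}) precisely when $f(x)=f^\star(Ax+x_0)$ almost everywhere, for some $A\in\mathrm{SL}(n)$ and $x_0\in\R^n$.

The first inequality in (\ref{compare}) is strict for every nonnegative $f\in C_0^1(\R^n)$ with a nonconvex superlevel set, since an open set of lines then carries an ascent in shadow. The gain can be arbitrarily large. Let $f_0\in C_0^\infty(\R^n)$ be radially nonincreasing and equal to $1$ on $B_n$. Let $\chi\neq0$ be smooth and radial, with $0\leq\chi\leq1$ and support in the interior of $B_n$. For $f_k=f_0-\chi\sin^2(k|x|^2)$ we have $\Du_uf_k=\D_u^+f_0$. So $\E_p^\uparrow(f_k)$ does not depend on $k$, whereas $\E_p^+(f_k)=\|\nabla f_k\|_p\to\infty$.

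For $p=1$ and continuous $f\geq0$, the norm $\|\Du_uf\|_1$ is the integral over $t$ of the area of the projection of $\{f>t\}$ onto $u^\perp$. Karasev, Petrunin, and Plakhov \cite{KPP} recently proved that balls minimize the mean area of projections among sets of given volume. Abas \cite[Theorems 5 and 6]{Ab} added directional weights and obtained Petty's projection inequality for the projections of Borel sets. These are the results closest to ours. The case $p=1$ of (\ref{vis}) follows from Abas's theorem by Minkowski's integral inequality, and we claim only a different proof of it. For $p>1$ the energy is not determined by projections, and it matters which crossing of a level is retained on each line. In Section 6 we show that the inequality can fail if the first crossing is replaced by the last one.

Inequality (\ref{vis}) is a consequence of a principle involving only finitely many directions. Let $\W$ be the class of $f\in W^{1,1}_{\mathrm{loc}}(\R^n)$ such that, for every $t>0$, the set $\{|f|>t\}$ has finite measure and $\nabla f$ is integrable over it. This class contains $W^{1,p}(\R^n)$ for $1\leq p<\infty$. Put
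\[\Rv_yf=\Du_yf-\Du_{-y}f.\]
At each point $\Rv_yf$ is either $\D_yf$ or $0$, and its positive part is $\Du_yf$. By an {\it integrand} we mean a lower semicontinuous convex function $\phi:\R\to[0,\infty]$ with $\phi(0)=0$. Throughout, $e$ is a fixed unit vector.

\begin{theorem}\label{finite}
Suppose that the convex hull of $y_1,\dots,y_N\in\R^n$ has volume at least $\kappa_n$. Then there are weights $w_i\geq0$ with sum $1$, depending only on these points, such that for every $f\in\W$ and every integrand $\phi$,
\begin{equation}\label{fin}
\int_{\R^n}\phi(\D_ef^\star)\,dx\leq\sum_{i=1}^Nw_i\int_{\R^n}\phi(\Rv_{y_i}f)\,dx.
\end{equation}
\end{theorem}

\begin{corollary}\label{orlicz}
If $f\in\W$, $\phi$ is an integrand and $\gamma>0$, then
\begin{equation}\label{orl}
V\Big(\mathrm{conv}\Big\{y:\int_{\R^n}\phi(\Rv_yf)\,dx\leq\gamma\Big\}\Big)\leq V\Big(\Big\{y:\int_{\R^n}\phi(\D_yf^\star)\,dx\leq\gamma\Big\}\Big).
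\end{equation}
\end{corollary}

Since $\phi(\Rv_yf)\leq\phi(\D_yf)$, this strengthens the affine Orlicz P\'olya--Szeg\"o principle for symmetric rearrangement of Lin and Xi \cite[Theorem 2.2]{LX}. It also covers the case $p=\infty$.

Our proof has the same outline as those of Haddad, Jim\'enez, and Montenegro \cite{HJM} and Nguyen \cite{Ng}: an anisotropic inequality is combined with a volume estimate for centroid bodies. The volume estimate is proved in Section 3. The new ingredient is an isoperimetric inequality for the visible part of a layer $\{a<|f|<b\}$, proved in Section 4. As in the mass transport proofs of isoperimetric and Sobolev inequalities \cite{CNV,FMP}, we use the Brenier map. We compose it with a nonlinear map chosen so that the resulting vector field is a superposition of fields that are monotone along parallel lines. Monotonicity allows all of their flux to be charged to the first and last crossings on each line.

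In Section 6 we derive Sobolev type inequalities and compare $\|\Du_uf\|_p$, in every direction, with the $L^p$ projection body of a single convex body. We then ask whether the principle holds for all rearrangement invariant norms, as the Euclidean one does. It does not, even for $\D_u^+f$, but it holds up to the factor $(n+1)^{1/n}$. We do not determine the best factor, and we do not treat the $m$th-order energies of \cite{LRZ}.

\section{Background material}

This section collects the facts from convexity and real analysis that we use. General references are \cite{Ro,Sch,Vi}.

The support function of a compact convex set $K$ is $h(K,\cdot)$, and the surface area measure of a convex body $K$ is $S(K,\cdot)$. For a convex function $F$, let $\widetilde F(z)=\sup_\xi(z\cdot\xi-F(\xi))$ be its Legendre transform. If $F\in C^1(\R^n)$, then every interior point of $\{\widetilde F<\infty\}$ is of the form $\nabla F(\xi)$, and $\widetilde F(\nabla F(\xi))=\xi\cdot\nabla F(\xi)-F(\xi)$.

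We need the theorems of Brenier \cite{Br} and McCann \cite[Theorem 4.4]{Mc} in the following form (see also \cite[Chapters 2 and 4]{Vi}). Let $\rho_0,\rho_1$ be compactly supported probability densities, with $\rho_1$ vanishing outside a compact set $C$. Then there is a convex function $v:\R^n\to\R$ such that
\begin{equation}\label{ma}
\rho_0(x)=\rho_1(\nabla v(x))\det\nabla^2v(x)\quad\text{for almost every $x$ with }\rho_0(x)>0,
\end{equation}
where $\nabla^2v$ is the Aleksandrov Hessian. The potential can be taken of the form $v(x)=\max_{\xi\in C}(x\cdot\xi-w(\xi))$ with $w$ continuous. Hence $\nabla v(x)\in C$ at every point of $\R^n$ where $v$ is differentiable, even if $C$ is not convex.

Now let $f\in\W$ be nonzero. We fix Borel representatives of $f$ and $\nabla f$. By Fubini's theorem, $\Du_yf(x)$ is then a Borel function of $(x,y)$. It is positively homogeneous in $y$, and for fixed $y$ it depends on the representatives only on a null set.

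If $G\geq0$ is integrable over each set $\{|f|>t\}$, we write
\[\langle G\rangle(t)=-\frac{d}{dt}\int_{\{|f|>t\}}G\,dx.\]
This derivative exists for almost every $t>0$, and $\int_0^\infty\langle G\rangle\,dt\leq\int G\,dx$. Put
\[m(t)=-\mu_f'(t)=\langle1\rangle(t),\qquad g(t)=n\kappa_n^{1/n}\mu_f(t)^{(n-1)/n}/m(t).\]
The classical P\'olya--Szeg\"o principle, applied to the functions $(|f|-t)_+\in W^{1,1}(\R^n)$, shows that $f^\star\in\W$ and that $f^*$ is locally absolutely continuous on $(0,\infty)$. So almost every $t\in(0,\|f\|_\infty)$ equals $f^*(s)$ for some $s$ with $-\infty<(f^*)'(s)<0$. For such $t$ we have $\mu_f(t)=s$ and $m(t)=-1/(f^*)'(s)$, and $g(t)>0$ is the value of $|\nabla f^\star|$ on $\{f^\star=t\}$. A change of variables gives
\begin{equation}\label{radial}
\int_{\R^n}\Phi(|\nabla f^\star|)\,dx=\int_0^{\|f\|_\infty}\Phi(g(t))\,m(t)\,dt
\end{equation}
for every Borel function $\Phi\geq0$ with $\Phi(0)=0$.

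Visibility enters the proof of the inequalities only through the next lemma.

\begin{lemma}\label{sun}
Let $0\leq f\in\W$, $y\neq0$ and $0<a<b$. Then, for almost every $x$ with $f(x)>b$,
\[\int_0^\infty\big(\one_{\{a<f<b\}}\Du_yf\big)(x-sy)\,ds=b-a.\]
\end{lemma}

\begin{proof}
On almost every line parallel to $y$, the function $f$ agrees almost everywhere with a locally absolutely continuous function $k(s)=f(x+sy)$. It tends to $0$ at infinity, because $(f-t)_+\in W^{1,1}(\R^n)$ for all $t>0$. The running maximum $M(s)=\sup_{r\leq s}k(r)$ is nondecreasing and locally absolutely continuous. It is locally constant on the open set $\{k<M\}$, and $M'=k'$ almost everywhere on $\{k=M\}$. Hence $M'\one_{\{a<M<b\}}=\one_{\{a<f<b\}}\Du_yf$ almost everywhere on the line. Since $M(-\infty)=0$ and $M(0)>b$, the integral of this function over $(-\infty,0)$ is $b-a$.
\end{proof}

\section{Centroid bodies and Steiner symmetrization}

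Let $\nu$ be a compactly supported probability measure on $\R^n$. For $p\geq1$, its asymmetric $L^p$ centroid body is the compact convex set $K_\nu$ given by
\[h(K_\nu,\xi)^p=\int(y\cdot\xi)_+^p\,d\nu(y).\]
The following inequality of Haberl and Schuster \cite{HS} (see \cite[Section 2]{Ng} for $n=2$) is used only for the equality statement in Theorem \ref{main}.

\begin{theorem}\label{centroid}
Let $p>1$, and let $L$ be a convex body of volume $\kappa_n$ with the origin in its interior. If $\nu$ and $\nu_0$ are the uniform probability measures on $L$ and $B_n$, then $V(K_\nu)\geq V(K_{\nu_0})$.
\end{theorem}

For a finite-valued integrand $\phi$ and $c\geq0$, define
\[F_\nu(\xi)=\int\phi(y\cdot\xi)\,d\nu(y),\qquad Z_{\phi,c}(\nu)=\{z:\widetilde F_\nu(z)\leq c\}.\]
The set $Z_{\phi,c}(\nu)$ is compact and convex. If $\nu=\sum w_i\delta_{y_i}$ with $w_i>0$ and not necessarily distinct $y_i$, then by \cite[Theorem 16.3]{Ro},
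\begin{equation}\label{hull}
Z_{\phi,c}(\nu)=\Big\{\sum w_i\lambda_iy_i:\ \sum w_i\widetilde\phi(\lambda_i)\leq c\Big\}.
\end{equation}
Let $\sigma$ be the uniform probability measure on $S^{n-1}$. We call $\nu$ {\it admissible} if
\[V(Z_{\phi,c}(\nu))\geq V(Z_{\phi,c}(\sigma))\quad\text{for all finite-valued integrands $\phi$ and all }c\geq0.\]

The symmetrization step in the next proof adapts the shadow system arguments of Campi and Gronchi \cite{CG} and Paouris and Pivovarov \cite{PP}. What we need from it is that one measure serves for all $\phi$ and $c$.

\begin{lemma}\label{weights}
If $P=\mathrm{conv}\{y_1,\dots,y_N\}$ has volume at least $\kappa_n$, then the set $\{y_1,\dots,y_N\}$ carries an admissible measure.
\end{lemma}

\begin{proof}
Suppose that $\nu$ is supported in a polytope with vertices $q_j$. Using a triangulation, write each of its points as a convex combination $y=\sum\beta_j(y)q_j$ with continuous $\beta_j$. The measure $\nu'=\sum(\int\beta_j\,d\nu)\delta_{q_j}$ satisfies $F_\nu\leq F_{\nu'}$ by convexity, so $Z_{\phi,c}(\nu)\subset Z_{\phi,c}(\nu')$. Thus an admissible measure on a polytope can be moved to its vertices. Taking $\nu=\sigma$, we see that every convex body with $B_n$ in its interior carries a finitely supported admissible measure.

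Next, let $K$ be a convex body whose Steiner symmetral about a hyperplane through the origin carries an admissible measure $\nu=\sum w_i\delta_{(x_i,s_i)}$. Here coordinates $(x,s)\in\R^{n-1}\times\R$ are chosen so that the hyperplane is $\{s=0\}$. Let $(x_i,r_i)$ be the midpoint of the chord of $K$ over $x_i$. The points $q_i^\pm=(x_i,r_i\pm s_i)$ lie in $K$, and we put
\[\nu'=\tfrac12\sum w_i\big(\delta_{q_i^+}+\delta_{q_i^-}\big).\]
Suppose that $(z,t)$ and $(z,t')$ belong to $Z_{\phi,c}(\nu)$, with coefficients $\lambda_i$ and $\lambda_i'$ in (\ref{hull}). Set $\beta=\frac12\sum w_i(\lambda_i+\lambda_i')r_i$. By (\ref{hull}), the set $Z_{\phi,c}(\nu')$ contains both points
\[\tfrac12\sum w_i\big(\lambda_iq_i^\pm+\lambda_i'q_i^\mp\big)=\big(z,\ \beta\pm\tfrac12(t-t')\big).\]
So each vertical chord of $Z_{\phi,c}(\nu')$ is at least as long as the corresponding chord of $Z_{\phi,c}(\nu)$. By Fubini's theorem, $\nu'$ is admissible.

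If $V(P)>\kappa_n$, finitely many Steiner symmetrizations about hyperplanes through the origin turn $P$ into a body with $B_n$ in its interior \cite[Theorem 9.1]{Gr}. The two steps above now prove the lemma in this case.

If $V(P)=\kappa_n$, take admissible measures $\nu_k$ on the points $(1+\frac1k)y_i$. Pass to a subsequence along which the weights converge, and let $\nu$ be the limit measure. Then $F_{\nu_k}\to F_\nu$ locally uniformly. Hence the sets $Z_{\phi,c}(\nu_k)$ are uniformly bounded, and a point lying in infinitely many of them lies in $Z_{\phi,c}(\nu)$. By Fatou's lemma, $\nu$ is admissible.
\end{proof}

\section{Level sets and visible derivatives}

The following lemma takes the place of the isoperimetric inequality for level sets.

\begin{lemma}\label{layer}
Let $\nu$ be a compactly supported probability measure, let $\psi:\R\to\R$ be continuous and nondecreasing with $\psi(0)=0$, and let $\Omega\subset\R^n$ be compact and nonempty. For $f\in\W$, put
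\[T\xi=\int\psi(y\cdot\xi)\,y\,d\nu(y),\qquad
\Theta(x)=\max_{\xi\in\Omega}\int\big(\psi(y\cdot\xi)\,\Rv_yf(x)\big)_+\,d\nu(y).\]
Then, for $0<a<b$,
\begin{equation}\label{lay}
\int_{\{a<|f|<b\}}\Theta\,dx\geq n(b-a)\,V(T\Omega)^{1/n}\mu_f(b)^{(n-1)/n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f_1(x)=\max\{f(x),0\}$ and $f_2(x)=\max\{-f(-x),0\}$. Almost everywhere, $\Rv_yf(x)=\Rv_yf_1(x)$ where $f(x)>0$, and $\Rv_yf(x)=\Rv_yf_2(-x)$ where $f(x)<0$. Since $\mu_f=\mu_{f_1}+\mu_{f_2}$ and $s^{(n-1)/n}$ is subadditive, it suffices to treat $f\geq0$. We may also assume that $V(T\Omega)>0$ and $\mu_f(b)>0$. In particular, the support of $\nu$ spans $\R^n$.

Suppose first that $\psi$ is smooth with $\psi'>0$. The Jacobian matrix
\[A(\xi)=\int\psi'(y\cdot\xi)\,y\otimes y\,d\nu(y)\]
of $T$ is positive definite. Thus $T$ is injective and $V(T\Omega)=\int_\Omega\det A\,d\xi$. Let $E\subset\{f>b\}$ be compact with $V(E)>0$. We apply (\ref{ma}) to
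\[\rho_0=\one_E/V(E),\qquad\rho_1(\eta)=\one_\Omega(-\eta)\det A(-\eta)/V(T\Omega).\]
This gives a convex function $v$ such that $\xi(x):=-\nabla v(x)$ lies in $\Omega$ for almost every $x\in\R^n$, and
\begin{equation}\label{jac}
\det A(\xi(x))\det\nabla^2v(x)=V(T\Omega)/V(E)\quad\text{for almost every }x\in E.
\end{equation}

Fix $y\neq0$ and set
\[\lambda_y(x)=\psi(y\cdot\xi(x)),\qquad q_y(x)=\psi'(y\cdot\xi(x))\ y\cdot\nabla^2v(x)y\geq0.\]
Since $v$ is convex, the function $s\mapsto\lambda_y(z+sy)$ is nonincreasing. On almost every line its derivative is $-q_y(z+sy)$ for almost every $s$. In particular, $q_y=0$ almost everywhere on $\{\lambda_y=0\}$. The integral of the derivative of a nondecreasing function is at most its increment. So, for almost every $z\in\R^n$,
\begin{equation}\label{mono}
\int_0^\infty\big(q_y\one_{\{\pm\lambda_y>0\}}\big)(z\pm sy)\,ds\leq(\pm\lambda_y(z))_+,
\end{equation}
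where either the upper or the lower signs are taken throughout.

Let $\Lambda=\{a<f<b\}$. By Lemma \ref{sun}, the substitution $z=x\mp sy$, and (\ref{mono}),
\begin{align*}
(b-a)\int_Eq_y\one_{\{\pm\lambda_y>0\}}\,dx
&\leq\int_{\R^n}\big(q_y\one_{\{\pm\lambda_y>0\}}\big)(x)\int_0^\infty\big(\one_\Lambda\Du_{\pm y}f\big)(x\mp sy)\,ds\,dx\\
&\leq\int_\Lambda(\pm\lambda_y)_+\,\Du_{\pm y}f\,dz.
\end{align*}
Since $\Du_{\pm y}f=(\pm\Rv_yf)_+$, adding the two inequalities gives
\[(b-a)\int_Eq_y\,dx\leq\int_\Lambda(\lambda_y\Rv_yf)_+\,dz.\]
Now integrate with respect to $\nu$. The right side becomes at most $\int_\Lambda\Theta\,dz$, because $\xi(z)\in\Omega$. On the left, the product of two positive semidefinite matrices has nonnegative eigenvalues. So the arithmetic--geometric mean inequality and (\ref{jac}) give
\[\int q_y\,d\nu(y)=\mathrm{tr}\big(A(\xi)\nabla^2v\big)\geq n\big(V(T\Omega)/V(E)\big)^{1/n}\]
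almost everywhere on $E$. Letting $V(E)$ increase to $\mu_f(b)$ proves (\ref{lay}).

For general $\psi$, choose smooth $\psi_k$ with $\psi_k'>0$ and $\psi_k(0)=0$ that converge to $\psi$ locally uniformly. The corresponding maps are gradients, $T=\nabla F$ and $T_k=\nabla F_k$, of convex functions with $F_k\to F$ locally uniformly. Fix $\delta>0$ and put $\Omega_\delta=\Omega+\delta B_n$.

Almost every $z\in T\Omega$ is an interior point of $\{\widetilde F<\infty\}$ at which $\widetilde F$ is differentiable. For such $z$, the function $F(\xi)-z\cdot\xi$ has a unique minimizer, and it lies in $\Omega$. For large $k$, the function $F_k(\xi)-z\cdot\xi$ therefore has a critical point within distance $\delta$ of this minimizer. That is, $z\in T_k\Omega_\delta$. By Fatou's lemma,
\[\liminf_{k\to\infty}V(T_k\Omega_\delta)\geq V(T\Omega).\]
Apply (\ref{lay}) to $\psi_k$ and $\Omega_\delta$, and let first $k\to\infty$ and then $\delta\to0$. The integrands converge pointwise to $\Theta$ and are bounded by a constant multiple of $|\nabla f|$, which is integrable over $\Lambda$. This completes the proof.
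\end{proof}

For powers, Lemma \ref{layer} yields an anisotropic P\'olya--Szeg\"o inequality together with information on equality.

\begin{lemma}\label{lp}
Let $1\leq p<\infty$, let $f\in W^{1,p}(\R^n)$ be nonzero, and let $\nu$ be a compactly supported probability measure. Then
\begin{equation}\label{lpineq}
\big(V(K_\nu)/\kappa_n\big)^{p/n}\,\|\nabla f^\star\|_p^p\leq\int\|\Du_yf\|_p^p\,d\nu(y).
\end{equation}
Suppose that $p>1$, that $\nu$ is uniform on a convex body with the origin in its interior, and that equality holds. Then $\|\Du_uf\|_p=\|\D_u^+f\|_p$ for almost every $u\in S^{n-1}$.
\end{lemma}

\begin{proof}
Put $H=h(K_\nu,\cdot)$, $\rho=(V(K_\nu)/\kappa_n)^{1/n}$ and $G=(\int(\Du_yf)^p\,d\nu(y))^{1/p}$. The right side of (\ref{lpineq}) is $\int G^p\,dx$.

For $p>1$, take $\psi(t)=t_+^{p-1}$ and $\Omega=\{H\leq1\}\cap RB_n$. Then $T=\nabla F$ with $F=H^p/p$, and $\widetilde F\leq1$ on $K_\nu$. So each interior point $z$ of $K_\nu$ equals $T\xi$ for some $\xi$. Moreover $H(\xi)^p=z\cdot\xi\leq H(\xi)$, which gives $H(\xi)\leq1$.

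For $p=1$, take $\psi(t)=\min\{t_+,1\}$ and $\Omega=RB_n$. Then $T=\nabla F$ with $F\geq H-\frac12$, so again $\widetilde F\leq1$ on $K_\nu$.

In both cases the sets $T\Omega$ cover the interior of $K_\nu$ as $R\to\infty$, and $\Theta\leq G$ by H\"older's inequality. Let $R\to\infty$ in (\ref{lay}), divide by $b-a$, and let $a\uparrow b$. Using H\"older's inequality on the layers, we obtain
\[\rho gm\leq\langle G\rangle\leq\langle G^p\rangle^{1/p}m^{1-1/p}\]
almost everywhere on $(0,\|f\|_\infty)$. Thus $\rho^pg^pm\leq\langle G^p\rangle$, and (\ref{lpineq}) follows from (\ref{radial}).

In the situation of the second statement, $\rho>0$ and $\{H\leq1\}$ is compact. We take this set for $\Omega$ and put $N=\{\Theta=0,\ \nabla f\neq0\}$. The same argument gives
\[\rho gm\leq\langle\Theta\rangle\leq\langle\Theta^p\rangle^{1/p}\big(m-\langle\one_N\rangle\big)^{1-1/p}.\]
Hence $\rho^pg^pm\leq\langle\Theta^p\rangle$, with strict inequality where $\langle\one_N\rangle>0$. Since $\Theta\leq G$, equality in (\ref{lpineq}) forces $\Theta=G$ and $\langle\one_N\rangle=0$ almost everywhere. The gradient of a Sobolev function vanishes almost everywhere on the preimage of a null set. So $t\mapsto V(N\cap\{|f|>t\})$ is locally absolutely continuous, and it follows that $V(N)=0$.

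Thus $\Theta(x)=G(x)>0$ at almost every $x$ with $\nabla f(x)\neq0$. For a maximizing $\xi\in\Omega$, the equality condition in H\"older's inequality gives
\[\Du_yf(x)=G(x)(y\cdot\xi)_+\quad\text{for $\nu$-almost every }y.\]
As $\Du_yf(x)$ is either $(y\cdot\nabla f(x))_+$ or $0$, the half-spaces $\{y\cdot\xi>0\}$ and $\{y\cdot\nabla f(x)>0\}$ coincide. Therefore $\Du_yf(x)=\D_y^+f(x)$ for $\nu$-almost every $y$. Fubini's theorem and homogeneity in $y$ finish the proof.
\end{proof}

\section{Proof of the main results}

Throughout, we may assume that $f$ is nonzero. The use of level sets of the Legendre transform in the first proof goes back to Klimov \cite{Kl}.

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\nu=\sum w_i\delta_{y_i}$ be the admissible measure from Lemma \ref{weights}. Every integrand $\phi$ is the increasing limit of the $C^1$ integrands $\inf_s(\phi(s)+k(t-s)^2)$. By monotone convergence, we may therefore assume that $\phi\in C^1(\R)$. We may also assume that $G=\sum w_i\phi(\Rv_{y_i}f)$ is integrable.

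Fix $c\geq0$. We apply Lemma \ref{layer} with $\psi=\phi'$, so that $T=\nabla F_\nu$, and with
\[\Omega=\{\xi\in RB_n:\ \xi\cdot T\xi-F_\nu(\xi)\leq c\}.\]
As $R\to\infty$, the sets $T\Omega$ cover the interior of $Z_{\phi,c}(\nu)$. By convexity,
\[(\psi(t)r)_+\leq\phi(r)+\big(t\psi(t)-\phi(t)\big)\qquad\text{for all }r,t\in\R,\]
both terms on the right being nonnegative. Take $t=y_i\cdot\xi$ and $r=\Rv_{y_i}f$, and average over $i$. This gives $\Theta\leq G+c$. Hence (\ref{lay}) and admissibility imply
\begin{equation}\label{level}
\langle G\rangle+c\,m\geq\big(V(Z_{\phi,c}(\sigma))/\kappa_n\big)^{1/n}g\,m
\end{equation}
at every $t$ where $\langle G\rangle$ and $m>0$ exist. The exceptional set of $t$ does not depend on $c$.

By rotational symmetry, $F_\sigma(\xi)=\Phi(|\xi|)$ for an even convex function $\Phi$, and $\widetilde F_\sigma(z)=\widetilde\Phi(|z|)$. If $\rho\geq0$ and $c=\widetilde\Phi(\rho)$ is finite, then $\rho B_n\subset Z_{\phi,c}(\sigma)$. So (\ref{level}) gives $\langle G\rangle\geq(\rho g-\widetilde\Phi(\rho))\,m$. Taking the supremum over $\rho$, we obtain $\langle G\rangle\geq\Phi(g)\,m$. By (\ref{radial}),
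\[\int_{\R^n}G\,dx\geq\int_{\R^n}\Phi(|\nabla f^\star|)\,dx=\int_{S^{n-1}}\int_{\R^n}\phi(\D_uf^\star)\,dx\,d\sigma(u).\]
The inner integral does not depend on $u$, which proves (\ref{fin}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{orlicz}]
The set on the right of (\ref{orl}) is convex and rotation invariant, so it is a centered ball of some radius $r_0\in[0,\infty]$. Suppose that (\ref{orl}) fails. Then there are finitely many $y_i$ with $\int\phi(\Rv_{y_i}f)\,dx\leq\gamma$ whose convex hull has volume $\kappa_nr^n$ with $r>r_0$. Theorem \ref{finite}, applied to the points $y_i/r$ and the integrand $\phi(r\,\cdot)$, gives $\int\phi(\D_{re}f^\star)\,dx\leq\gamma$. Hence $r\leq r_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Multiplying $f$ by a positive constant, we may assume that $\|\D_e^+f^\star\|_p=1$. Let
\begin{equation}\label{defL}
L=\{y\in\R^n:\|\Du_yf\|_p\leq1\}.
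\end{equation}
Corollary \ref{orlicz} with $\phi(t)=t_+^p$ and $\gamma=1$ gives
\[\frac1n\int_{S^{n-1}}\|\Du_uf\|_p^{-n}\,du=V(L)\leq V(\mathrm{conv}\,L)\leq\kappa_n,\]
which is (\ref{vis}). Since $\|\Du_yf\|_p\leq|y|\,\|\nabla f\|_p$, the set $L$ is a neighborhood of the origin. Its convex hull has finite volume, so $L$ is bounded.

By (\ref{compare}) and (\ref{vis}), equality in (\ref{hsx}) implies equality in (\ref{vis}). Conversely, let $p>1$ and suppose that equality holds in (\ref{vis}). Then $V(L)=\kappa_n$, and $L$ differs from its closed convex hull by a null set. Let $\nu$ and $\nu_0$ be the uniform probability measures on this hull and on $B_n$. By homogeneity and Theorem \ref{centroid},
\begin{align*}
\int\|\Du_yf\|_p^p\,d\nu(y)&=\frac n{n+p}=\int\|\D_y^+f^\star\|_p^p\,d\nu_0(y)\\
&=\Big(\frac{V(K_{\nu_0})}{\kappa_n}\Big)^{p/n}\|\nabla f^\star\|_p^p\leq\Big(\frac{V(K_\nu)}{\kappa_n}\Big)^{p/n}\|\nabla f^\star\|_p^p.
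\end{align*}
So equality holds in (\ref{lpineq}). By Lemma \ref{lp}, $\E_p^+(f)=\E_p^\uparrow(f)=\E_p^+(f^\star)$.
\end{proof}

\section{Applications of the visible affine P\'olya--Szeg\"o principle}

We first record the functional inequalities that follow from Theorem \ref{main}. We then examine how far the principle can be extended.

\medskip

{\it Affine Sobolev type inequalities}

\smallskip

Let $a_{n,p}$, $b_{n,p}$ and $\alpha_{n,p}$ be the best constants in the Euclidean Sobolev \cite{Ta76}, logarithmic Sobolev \cite{DD} and Morrey--Sobolev \cite{Ta94} inequalities. These are the three inequalities below with $\|\nabla f\|_p$ in place of $\E_p^\uparrow(f)$. The values of the constants are listed in \cite{HSX}.

\begin{corollary}
Let $f\in W^{1,p}(\R^n)$. Then
\begin{align*}
\|f\|_{np/(n-p)}&\leq a_{n,p}\,\E_p^\uparrow(f)&&\text{if }1\leq p<n,\\
\int_{\R^n}|f|^p\log|f|\,dx&\leq\frac np\log\big(b_{n,p}\,\E_p^\uparrow(f)\big)&&\text{if }1<p<n,\ \|f\|_p=1,\\
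\|f\|_\infty&\leq\alpha_{n,p}\,V(\{f\neq0\})^{\frac1n-\frac1p}\,\E_p^\uparrow(f)&&\text{if }n<p<\infty.
\end{align*}
All three constants are optimal.
\end{corollary}

\begin{proof}
Apply the Euclidean inequalities to $f^\star$, and use equimeasurability together with $\|\nabla f^\star\|_p\leq\E_p^\uparrow(f)$. Optimality follows from $\E_p^\uparrow(f)\leq\|\nabla f\|_p$.
\end{proof}

In the same way, $\E_p^\uparrow$ may replace $\E_p^+$ in the Moser--Trudinger, Nash and Gagliardo--Nirenberg inequalities of \cite{HSX}.

\medskip

{\it Comparison with $L^p$ projection bodies}

\smallskip

The function $y\mapsto\|\Du_yf\|_p$ is not defined as a support function. Nevertheless, it dominates the support function of a suitably normalized asymmetric $L^p$ projection body. This is an analogue for visible derivatives of the convex body that Lutwak, Yang, and Zhang \cite{LYZ06} associate with a Sobolev function.

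\begin{theorem}\label{body}
If $1\leq p<\infty$ and $f\in W^{1,p}(\R^n)$ is nonzero, then there is a convex body $K$ of volume $\kappa_n$, containing the origin, such that for every $u\in S^{n-1}$,
\begin{equation}\label{dir}
\frac{\|\nabla f^\star\|_p^p}{n\kappa_n}\int_{S^{n-1}}(u\cdot v)_+^p\,h(K,v)^{1-p}\,dS(K,v)\leq\|\Du_uf\|_p^p.
\end{equation}
For $p>1$, the zeros of $h(K,\cdot)$ form a null set for $S(K,\cdot)$.
\end{theorem}

\begin{proof}
The set $L$ in (\ref{defL}) is a bounded neighborhood of the origin. Let $\mathcal F$ be the closure, in the Hausdorff metric, of the family of all $K_\nu$ with $\nu$ a finitely supported probability measure on $L$. Then $\mathcal F$ is compact and has a member $M$ of maximal, positive volume $\kappa_nr^n$. By Lemma \ref{lp}, $r\|\nabla f^\star\|_p\leq1$.

Fix $y\in L$, write $h=h(M,\cdot)$, and let $M_\varepsilon$ be the convex body with support function $h_\varepsilon(v)=(h(v)^p+\varepsilon(y\cdot v)_+^p)^{1/p}$. Replacing $\nu$ by $(\nu+\varepsilon\delta_y)/(1+\varepsilon)$ shows that $(1+\varepsilon)^{-1/p}M_\varepsilon\in\mathcal F$. Hence $V(M_\varepsilon)\leq(1+\varepsilon)^{n/p}V(M)$.

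Given $\delta>0$, we have $h_\varepsilon\leq h+\delta$ on $S^{n-1}$ for small $\varepsilon$. The concavity of $t^{1/p}$ then gives
\[h_\varepsilon\geq h+\varepsilon\varphi,\qquad\varphi(v)=\tfrac1p(y\cdot v)_+^p(h(v)+\delta)^{1-p}.\]
By Aleksandrov's lemma \cite[Lemma 7.5.3]{Sch}, the body $\{x:x\cdot v\leq h(v)+\varepsilon\varphi(v)\text{ for all }v\in S^{n-1}\}$ has volume $V(M)+\varepsilon\int\varphi\,dS(M,\cdot)+o(\varepsilon)$. It is contained in $M_\varepsilon$, so $\int\varphi\,dS(M,\cdot)\leq\frac npV(M)$. Letting $\delta\to0$, we find
\[\int_{S^{n-1}}(y\cdot v)_+^p\,h(M,v)^{1-p}\,dS(M,v)\leq n\kappa_nr^n\qquad\text{for all }y\in L.\]
This limit also proves the last assertion. Now take $K=M/r$ and $y=u/\|\Du_uf\|_p$.
\end{proof}

For $p=1$, the integral in (\ref{dir}) is the support function of the projection body $\Pi K$. Recent preprints prove Petty's conjecture that $V(\Pi K)\geq V(\Pi B_n)$ when $V(K)=\kappa_n$; see \cite{CFLXX} for $n=3$ and \cite{OA} for $n\geq4$. Granting these results, Theorem \ref{body} shows for $n\geq3$ that the volume of $\{z:z\cdot u\leq\|\Du_uf\|_1\text{ for all }u\in S^{n-1}\}$ does not increase when $f$ is replaced by $f^\star$.

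\medskip

{\it Rearrangement invariant norms}

\smallskip

Let $X$ be a rearrangement invariant Banach function space on $\R^n$ in the sense of \cite{BS}. Define $\E_X^+$ and $\E_X^\uparrow$ as in the Introduction, with $\|\cdot\|_X$ in place of $\|\cdot\|_p$ and with $1$ in place of $d_{n,p}$. By Corollary \ref{orlicz}, $\E_X^\uparrow(f^\star)\leq\E_X^\uparrow(f)$ for every Orlicz space with its Luxemburg norm. In general one has the following.

\begin{theorem}\label{ri}
For every rearrangement invariant space $X$ and every $f\in\W$,
\begin{equation}\label{riineq}
\E_X^\uparrow(f^\star)\leq(n+1)^{1/n}\,\E_X^\uparrow(f).
\end{equation}
On the other hand, for every $n\geq2$ there are such a space $X$ and a compactly supported Lipschitz function $f\geq0$ with $\E_X^+(f)<\E_X^+(f^\star)$.
\end{theorem}

\begin{proof}
For $s>0$, put
\[N_s(y)=\int_0^s(\Du_yf)^*(r)\,dr=\min_{\tau\geq0}\Big(s\tau+\int_{\R^n}(\Du_yf-\tau)_+\,dx\Big),\]
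and let $N_s^\star$ be the same function for $f^\star$. For $0<\tau<1/s$, let $A_\tau$ be the set of $y$ with $\int(\Du_yf-\tau)_+\,dx\leq1-s\tau$. Corollary \ref{orlicz} with $\phi(t)=(t-\tau)_+$ gives $V(A_\tau)\leq V(\{N_s^\star\leq1\})$.

If $N_s(y)<1$ and the minimum is attained at $\tau_0$, then $y\in A_\tau$ whenever $\tau_0<\tau<\tau_0+(1-N_s(y))/s$. This interval lies in $(0,1/s)$. Integrating over $\tau$ and using the homogeneity of $N_s$, we obtain
\[\frac{V(\{N_s\leq1\})}{n+1}=\int_{\R^n}(1-N_s)_+\,dy\leq s\int_0^{1/s}V(A_\tau)\,d\tau\leq V(\{N_s^\star\leq1\}).\]
With $\mathcal M(k)=(\int_{S^{n-1}}k^{-n}\,du)^{-1/n}$, this says that $\mathcal M(N_s^\star)\leq(n+1)^{1/n}\mathcal M(N_s)$.

By duality \cite[Chapter 2]{BS} and monotone approximation, $\|k\|_X$ is the supremum of a countable family of finite sums $\sum_j\alpha_j\int_0^{s_j}k^*$ with $\alpha_j>0$, and this family depends only on $X$. The functional $\mathcal M$ is superadditive by Minkowski's inequality, and $N_s^\star$ is constant on $S^{n-1}$. So, for each of these sums,
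\[\mathcal M(1)\sum\alpha_jN_{s_j}^\star(e)\leq(n+1)^{1/n}\mathcal M\Big(\sum\alpha_jN_{s_j}\Big)\leq(n+1)^{1/n}\E_X^\uparrow(f).\]
Taking the supremum proves (\ref{riineq}).

For the second statement, let $X=L^1+L^\infty$ with the norm $\|k\|_X=\int_0^{\kappa_n/2}k^*$. Fix $z$ with $0<|z|<1$, and let $f$ be the cone function with $\{f\geq t\}=(1-t)(B_n+z)$ for $0<t\leq1$. Then $f^\star(x)=(1-|x|)_+$. The level sets of $f$ and $f^\star$ are balls of equal radii, and $\D_u^+f^\star$ is supported in a half-ball. Hence
\[\|\D_u^+f\|_X\leq\|\D_u^+f\|_1=\|\D_u^+f^\star\|_1=\|\D_u^+f^\star\|_X.\]
The set $\{\D_uf>0\}$ is the cone from the origin over a hemisphere of $\partial(B_n+z)$. Its volume is $\frac1n\int_{\{v\in S^{n-1}:\,v\cdot u<0\}}(1+z\cdot v)\,dv$, which exceeds $\kappa_n/2$ when $z\cdot u<0$. For these $u$ the inequality above is strict.
\end{proof}

\medskip

{\it The role of the first crossing}

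\smallskip

For a compactly supported Lipschitz function $f\geq0$, the area formula gives
\[\|\D_u^+f\|_p^p=\int_0^\infty\int_{u^\perp}\sum_x\big(\D_uf(x)\big)^{p-1}\,dz\,dt,\]
where $x$ runs over the points of the line $z+\R u$ at which $f=t$ and $\D_uf>0$. The quantity $\|\Du_uf\|_p^p$ retains only the first of these points. For $p=1$ any other choice of one point gives the same value. For $p>1$ a different choice can destroy the inequality.

To see this, let $p=2$, $n\geq6$ and $f(x)=(\min\{\eta,\,1-|x|,\,|x|-\varepsilon\})_+$. Retain on each line the last point, which here also gives the smallest term. After division by $\eta$, the resulting quantity tends, as $\eta\to0$, to
\[\int_{\varepsilon<|z|<1}\sqrt{1-|z|^2}\,dz+\int_{|z|<\varepsilon}\sqrt{1-|z|^2/\varepsilon^2}\,dz
=\frac{\kappa_n}2+\Big(\frac{\kappa_n}2-\kappa_{n-1}\Big)\varepsilon^{n-1}+O(\varepsilon^n).\]
On the other hand, by (\ref{radial}), $\|\D_u^+f^\star\|_2^2/\eta$ tends to
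\[\frac{\kappa_n}2\,\frac{(1-\varepsilon^n)^{2(n-1)/n}}{1+\varepsilon^{n-1}}=\frac{\kappa_n}2-\frac{\kappa_n}2\,\varepsilon^{n-1}+O(\varepsilon^n).\]
Since $\kappa_n<\kappa_{n-1}$ for $n\geq6$, the first limit is the smaller one for small $\varepsilon$. Neither quantity depends on $u$, so the corresponding version of (\ref{vis}) is false.

\end{document}
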